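# Copies of the whole of $L^p$ made of nowhere $L^q$ functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Głąb, Kaufmann and Pellegrini showed that the $p$-integrable functions which are nowhere $q$-integrable for all $q>p$ contain, apart from zero, an isometric copy of $\ell_p$. We replace $\ell_p$ by $L^p[0,1]$, and by $L^p(\mu)$ itself when $\mu$ is separable or Maharam homogeneous. In those cases $L^p(\mu)$ is a direct sum of two such copies, and is also the closure of an increasing union of such copies, for every $0<p<\infty$. For atomless measures on arbitrary topological spaces, the existence of a single such function already yields $(1+\varepsilon)$-isomorphic copies. A compact example shows that $\varepsilon$ cannot be removed. We also settle the question of dense and closed algebras of nowhere bounded functions.

## 1. Introduction

Throughout, $X$ is a nonempty topological space, $\mu$ is a measure on a $\sigma$-algebra containing the open sets, and $0<p<\infty$. Function spaces are real. A function is *nowhere $L^q$* if it is not in $L^q(U)$ for any nonempty open $U$. Put

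$$S_p=\{f\in L^p: f\text{ is nowhere }L^q\text{ for every }p<q\le\infty\},\qquad S_p'=S_p\setminus\bigcup_{0<q<p}L^q,$$

$$L^\omega=\bigcap_{0<q<\infty}L^q,\qquad \mathcal G_p=\{f\in L^p:f\text{ is nowhere }L^\infty\},\qquad \mathcal G=\mathcal G_p\cap L^\omega .$$

With the topology of convergence in every $L^q$, $L^\omega$ is a complete metrizable topological algebra.

We call $\mu$ *atomless* if every set of positive measure has a subset of strictly smaller positive measure. A *$\pi$-base* is a family of nonempty open sets such that every nonempty open set contains one of them. A subspace is *$C$-complemented* if it is the range of a projection of (quasi-)norm at most $C$. Free algebras are commutative and without unit. We use the hypothesis

**(H)** $\mu$ is atomless, nonempty open sets have positive measure, and $X$ has a countable $\pi$-base.

### Known results

Answering a question of Bernal-González [B], the main theorem of Głąb, Kaufmann and Pellegrini [GKP] states the following. Parts (a), (c), (d) and (e) assume (H) and that $\mu$ is an outer regular Borel measure.

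- (a) $S_p\cup\{0\}$ contains an isometric copy of $\ell_p$, complemented if $p\ge1$.
- (b) The same holds for $L^p\setminus\bigcup_{q<p}L^q$ if $\mu$ is infinite and $\sigma$-finite.
- (c) The same holds for $S_p'$ if $\mu$ is infinite.
- (d) $S_p\cup\{0\}$ contains a dense subspace of dimension $\dim L^p$.
- (e) $\mathcal G\cup\{0\}$ contains a free algebra with $\mathfrak c$ generators.

They also find an isomorphic copy of $\ell_2$ in $S_p([0,1]^n)\cup\{0\}$ for $p\ge1$. Their Problem 2 asks which subspaces of $L^p$ have copies in these sets. Their Problem 3 asks whether $\mathcal G_p\cup\{0\}$ contains dense or closed algebras. (We refer to the arXiv version of [GKP].)

For sets of the form $L^p\setminus\bigcup L^q$, closed infinite-dimensional subspaces were found in [BFPS, BO], and subspaces of maximal dimension in [BCFPS]. Rearrangement invariant versions are in [RS]. Fávaro, Pellegrino and Tomaz [FPT] and Araújo, Barbosa, Raposo and Ribeiro [ABRR1, ABRR2] showed that one-dimensional, and then all finite-dimensional, subspaces of such sets extend to closed subspaces of dimension $\mathfrak c$. Oikhberg [O] found a dense sublattice in $(\ell_p\setminus\bigcup_{q<p}\ell_q)\cup\{0\}$. To my knowledge, the copies of $\ell_p$ and $\ell_2$ in [GKP] are the best previous results on Problem 2 for $S_p$ and $S'_p$, and Problem 3 has remained open.

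### New results

Call $\mu$ *homogeneous* if it is $\sigma$-finite and atomless, and $L^1(A)$ has the same density character for all sets $A$ of positive measure. **Every atomless measure with separable $L^p$ is homogeneous**; an example is Lebesgue measure on an open subset of $\mathbb R^n$.

**Theorem A.** *Assume (H). Let $S=S_p$, or let $S=S_p'$ and $\mu(X)=\infty$.*

1. *$S\neq\emptyset$, and every $h\in S$ belongs to a subspace of $S\cup\{0\}$ that is isometric to $L^p[0,1]$, and $1$-complemented if $p\ge1$.*
2. *If $\mu$ is homogeneous, $S\cup\{0\}$ contains closed sublattices $Y_1\subset Y_2\subset\cdots$ whose union is dense in $L^p(\mu)$. Each $Y_n$ is lattice isometric to $L^p(\mu)$. It is complemented for every $p>0$, and $1$-complemented if $p\ge1$.*
3. *If $\mu$ is homogeneous, $L^p(\mu)$ is the topological direct sum of two sublattices contained in $S\cup\{0\}$, each lattice isometric to $L^p(\mu)$.*

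Part 1 strengthens (a) and (c), without outer regularity. With the indiscrete topology, it also strengthens (b) whenever $\mu$ has an atomless part of infinite measure. For homogeneous measures, part 2 strengthens (d) and solves Problem 2: *every* subspace of $L^p(\mu)$ has an isometric copy in $S\cup\{0\}$, complemented if the original is.

The next theorem assumes nothing about the topology.

**Theorem B.** *Let $\mu$ be atomless, let $S$ be $S_p$ or $S_p'$, and suppose that $S\ne\emptyset$. Let $\varepsilon>0$ and let $F\subset L^p$ be a finite-dimensional subspace.*

1. *There is a subspace $Y$ with $F+(Y\setminus\{0\})\subset S$ that is $(1+\varepsilon)$-isomorphic to $L^p[0,1]$, and $(1+\varepsilon)$-complemented if $p\ge1$.*
2. *If $\mu$ is homogeneous, there are subspaces $Y_1\subset Y_2\subset\cdots$ with dense union such that $F+(Y_n\setminus\{0\})\subset S$. Each $Y_n$ is $(1+\varepsilon)$-isomorphic to $L^p(\mu)$ and $(1+\varepsilon)$-complemented.*

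In particular, every finite-dimensional subspace $F$ of $S\cup\{0\}$ extends inside $S\cup\{0\}$ to a closed subspace $F+Y$ containing a copy of $L^p[0,1]$. The loss of $\varepsilon$ is unavoidable:

**Theorem C.** *There is an atomless Radon probability measure of full support on $\{0,1\}^{\mathfrak c}$, with separable $L^p$, such that $S_p\neq\emptyset$ for every $p$, while for $p\ne2$ the set $S_p\cup\{0\}$ contains no isometric copy of the two-dimensional space $\ell_p^2$.*

Without homogeneity there are exact criteria.

**Theorem D.** *Assume (H), with a countable $\pi$-base consisting of sets of finite measure. (If $\mu$ is outer regular, such a $\pi$-base is obtained by shrinking.)*

1. *A closed subspace $V\subset L^p$ has an isomorphic copy in $S_p\cup\{0\}$ if and only if, for every nonempty open $U$, there is an injective bounded operator $V\to L^p(U)$. The copy can then be taken $(1+\varepsilon)$-isomorphic to $V$.*
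2. *$S_p\cup\{0\}$ contains a dense subspace of dimension $\dim L^p$ if and only if $\dim L^p(U)=\dim L^p$ for every nonempty open $U$.*

The proof of (d) in [GKP] uses separability of $L^p$. Section 7 gives an example showing that (d) needs some such additional assumption.

**Theorem E** (solution of Problem 3).

1. *For arbitrary $(X,\mu)$, the set $\mathcal G\cup\{0\}$ contains a free algebra with $\mathfrak c$ generators that is dense in $L^\omega$ and in every $L^q$, $0<q<\infty$, if and only if $\mathcal G_p\ne\emptyset$ and $L^p$ has density character at most $\mathfrak c$.*
2. *$\mathcal G_p\cup\{0\}$ never contains a nonzero algebra that is closed in $L^p$.*
3. *Under (H), $\mathcal G\cup\{0\}$ contains a closed subalgebra of $L^\omega$ which contains a free algebra with $\mathfrak c$ generators.*

## 2. Preliminaries

We identify $L^p(A)$ with the functions in $L^p$ that vanish off $A$. Two observations are used without comment. First, if $f\in L^p$ and $|f|\ge c|h|$, where $c>0$ and $h$ is in $S_p$ or $S_p'$, then $f$ is in the same set. Second, membership in $S_p$ need only be checked for finite $q$, since $L^p\cap L^\infty\subset L^q$ for $q>p$.

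We use Maharam's theorem ([M]; see [F, §§331–332]) in the following form.

**Maharam's theorem.** *Every $\sigma$-finite atomless measure space is a countable disjoint union of homogeneous ones. If $\mu$ is homogeneous, there is an infinite cardinal $\kappa$ with this property: for every set $A$ of positive measure and every probability $\nu$ equivalent to $\mu|_A$, there is a measure-preserving isomorphism between the measure algebras of $\nu$ and of the product measure on $[0,1]^\kappa$. In the separable case $\kappa=\aleph_0$.*

Such an isomorphism induces a distribution-preserving vector lattice isomorphism between the spaces of measurable functions. Thus, for homogeneous $\mu$, all the spaces $L^p(A,\mu)$ and $L^p(A,\nu)$ above are lattice isometric to $L^p(\mu)$.

**Lemma 1.** *If $\mu$ is atomless and $U_1,U_2,\dots$ have positive measure, there are pairwise disjoint $N_m\subset U_m$ with $0<\mu(N_m)\le3^{-m}$.*

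*Proof.* Choose $C_m\subset U_m$ with $0<\mu(C_1)\le1/3$ and $0<\mu(C_{m+1})\le\mu(C_m)/3$. Then $N_m=C_m\setminus\bigcup_{l>m}C_l$ has measure at least $\mu(C_m)/2$. ∎

## 3. An extension scheme

As in the product construction of [GKP, §3], our subspaces consist of multiples $hu$ of one singular function $h$. The new ingredient is a recursive choice of the factors $u$ on the level sets of $h$.

Let $\mu$ be atomless and let $h\in S_p$ have norm one. Put

$$\Omega=\{h\neq0\},\qquad d\nu=|h|^p\,d\mu,\qquad H_j=\{2^j\le|h|<2^{j+1}\}\quad(j\in\mathbb Z).$$

Then $\nu$ is an atomless probability. Each $H_j$ has finite $\mu$-measure, and infinitely many $H_j$ are non-null.

Let $(E_k)_{k\ge1}$ be a partition of $\Omega$, up to a null set, into sets of positive measure, each contained in some $H_j$. Write $\Omega_n=E_1\cup\dots\cup E_n$. Then

$$\int_{\Omega_n}|h|^q\,d\mu<\infty\qquad(n\ge1,\ 0<q<\infty).\tag{1}$$

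Choose a $\sigma$-algebra $\Sigma_0$ on $\Omega$ and a model space $\Lambda$ in one of two ways.

- *Separable version.* $\Sigma_0$ is generated by the sets $E_k$ and, for each $m$, a partition of $\Omega$ into $m$ sets of equal $\nu$-measure. Put $\Lambda=L^p[0,1]$.
- *Full version*, for homogeneous $\mu$. $\Sigma_0$ consists of all measurable subsets of $\Omega$. Put $\Lambda=L^p(\mu)$.

In both versions $(\Omega,\Sigma_0,\nu)$ is homogeneous. For non-null $A\in\Sigma_0$, let $\nu_A$ be the normalized restriction of $\nu|_{\Sigma_0}$ to $A$. Each $L^p(\nu_A)$ is lattice isometric to $\Lambda$.

The map $u\mapsto hu$ embeds $L^p(\nu_\Omega)$ isometrically in $L^p(\mu)$, and it is a lattice embedding if $h\ge0$. In the full version its range is $L^p(\Omega)$, which is $1$-complemented. In the separable version its range is $1$-complemented if $p\ge1$, by the projection $f\mapsto h\,\mathbb E_\nu(f/h\mid\Sigma_0)$.

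**Lemma 2.** *For $k\ge2$, let $T_k:L^p(\nu_{\Omega_{k-1}})\to L^p(\nu_{E_k})$ be linear with $\|T_k\|\le1$. Put*

$$W_n=\{u\in L^p(\nu_\Omega):\ u|_{E_k}=T_k(u|_{\Omega_{k-1}})\text{ for all }k>n\},\qquad c_n=\nu(\Omega_n)^{-1/p}.$$

*Every $v\in L^p(\nu_{\Omega_n})$ has a unique extension $J_nv\in W_n$. The space $W_n$ is $c_n$-isomorphic to $\Lambda$ and $c_n$-complemented in $L^p(\nu_\Omega)$. Moreover $c_n\to1$, the spaces $W_n$ increase, and their union is dense in $L^p(\nu_\Omega)$.*

*Proof.* The defining equations determine the extension $u=J_nv$ recursively and linearly. Let $m_k=\int|u|^p\,d\nu_{\Omega_k}$. For $k>n$, the number $m_k$ is a convex combination of $m_{k-1}$ and $\int|u|^p\,d\nu_{E_k}$, and the latter is at most $m_{k-1}$. So $m_k\le m_n$. Letting $k\to\infty$ gives

$$\int_{\Omega_n}|v|^p\,d\nu\le\int_\Omega|J_nv|^p\,d\nu\le c_n^p\int_{\Omega_n}|v|^p\,d\nu .$$

Hence $W_n$ is $c_n$-isomorphic to $\Lambda$, and $P_nu=J_n(u|_{\Omega_n})$ is a projection onto $W_n$ of norm at most $c_n$. Clearly $c_n\to1$ and $W_n\subset W_{n+1}$. Finally,

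$$\|P_nu-u\chi_{\Omega_n}\|_p^p\le(c_n^p-1)\|u\|_p^p\to0,$$

so $P_nu\to u$ for every $u$. ∎

## 4. Proof of Theorem A

**Existence.** List the $\pi$-base as $(U_m)$, with every member occurring at infinitely many odd and infinitely many even indices. Take $N_m$ from Lemma 1 and put

$$h_0=\sum_m\big(m^2\mu(N_m)\big)^{-1/p}\chi_{N_m}\in L^p .$$

For $q>p$ we have $\int_{N_m}h_0^q\,d\mu\ge m^{-2q/p}3^{m(q/p-1)}\to\infty$, so $h_0\in S_p$.

If $\mu(X)=\infty$, choose disjoint sets $D_m\subset X\setminus\bigcup_lN_l$ with $3^m\le\mu(D_m)<\infty$, and add $\sum_m(m^2\mu(D_m))^{-1/p}\chi_{D_m}$ to $h_0$. For $q<p$ we then have $\int_{D_m}h_0^q\,d\mu\ge m^{-2q/p}3^{m(1-q/p)}\to\infty$, so $h_0\in S_p'$. If $\mu(X)<\infty$, put $D_m=\emptyset$.

The same estimates show that the sum of the odd-indexed terms of $h_0$ belongs to $S$, and so does the sum of the even-indexed terms.

**The construction.** Let $h\in S$ have norm one. Cut each $H_j$ into the finitely many pieces determined by $U_1,\dots,U_{|j|}$, and list all the non-null pieces as $(E_k)$. For each $m$, all but finitely many $E_k$ are either contained in $U_m$ or disjoint from it.

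Let $T_k$ be the distribution-preserving lattice isomorphism given by Maharam's theorem. By induction on $k>n$, the law of $J_nv$ under each of $\nu_{E_k}$ and $\nu_{\Omega_k}$ equals the law of $v$ under $\nu_{\Omega_n}$. Also $J_n|v|=|J_nv|$ and $J_n1=1$.

Therefore $W_n$ is a closed sublattice that contains the constants and is lattice isometric to $\Lambda$. For $p\ge1$, such a sublattice is the $L^p$ space of a sub-$\sigma$-algebra, so it is $1$-complemented by a conditional expectation.

We claim that $hW_n\subset S\cup\{0\}$. Let $0\ne u\in W_n$. There are $t,\beta>0$ with $\nu_{E_k}(|u|>t)=\beta$ for all $k>n$. Since $|h|$ varies by a factor of at most $2$ on $E_k$, for $k>n$ and $0<q<\infty$ we get

$$\int_{E_k}|hu|^q\,d\mu=\int_{E_k}|u|^q|h|^{q-p}\,d\nu\ \ge\ t^q\beta\,2^{-|q-p|}\int_{E_k}|h|^q\,d\mu.\tag{2}$$

For $q>p$, sum (2) over the $k>n$ with $E_k\subset U_m$. These sets cover $U_m\cap\Omega$ apart from a null set and a subset of some $\Omega_l$. Since $h\notin L^q(U_m)$, the sum is infinite by (1). Hence $hu\in S_p$. If $h\in S'_p$ and $q<p$, summing (2) over all $k>n$ gives $hu\notin L^q$. This proves the claim.

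**Part 1.** Use the separable version and take $hW_1$. It contains $h$ because $1\in W_1$.

**Part 2.** Since $\mu$ is $\sigma$-finite, there is a strictly positive $w\in L^p$. Use the full version with $h$ the normalization of $h_0+w$. Then $u\mapsto hu$ is a lattice isometry onto $L^p(\mu)$. By Lemma 2 and the construction, $Y_n=hW_n$ has all the stated properties.

**Part 3.** Let $X_1=\bigcup_{m\text{ odd}}(N_m\cup D_m)$ and $X_2=X\setminus X_1$. Both functions $(h_0+w)\chi_{X_i}$ belong to $S$. Applying the full version to them gives lattice isometric embeddings

$$R_1:L^p(X_1)\to L^p(X_2),\qquad R_2:L^p(X_2)\to L^p(X_1)$$

with ranges in $S\cup\{0\}$. Then $Rf=R_1(f\chi_{X_1})+R_2(f\chi_{X_2})$ is an isometry of $L^p$ into itself. The operator $\Phi=I+\frac12R$ is invertible by the Neumann series; for $p<1$ the series converges because $\|\cdot\|_p^p$ is subadditive. Thus

$$L^p=\Phi(L^p(X_1))\oplus\Phi(L^p(X_2)).$$

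For $f\in L^p(X_i)$ the functions $f$ and $Rf$ have disjoint supports. So

$$\|\Phi f\|_p^p=(1+2^{-p})\|f\|_p^p,\qquad |\Phi f|=\Phi|f|\ge\tfrac12|Rf| .$$

Each summand is therefore a sublattice contained in $S\cup\{0\}$. It is lattice isometric to $L^p(X_i)$, and hence to $L^p(\mu)$. ∎

## 5. Proof of Theorem B

Here no countable partition need be adapted to all open sets. Instead we make the factors $u$ so rarely small that they have a finite negative moment. Hölder's inequality then treats all measurable sets at once.

**The partition.** Let $f_1,\dots,f_d$ be a basis of $F$ and let $h_0\in S$. For part 1, use the separable version with $h$ the normalization of $|h_0|+\sum_i|f_i|$. For part 2, use the full version, and add a strictly positive $L^p$ function before normalizing. In both cases $h\in S$, $h\ge0$, and all members of $F$ vanish off $\Omega$.

Put $\delta_j=(2+\mu(H_j))^{-|j|}$. When $|j|q\ge1$ we have $\delta_j^q\mu(H_j)\le2^{1-|j|q}$, so $\sum_j\delta_j^q\mu(H_j)<\infty$ for every $q>0$. Cut $H_j$ into countably many pieces on which every $f_i/h$ oscillates by at most $2^{-j-1}\delta_j$. List all the non-null pieces as $(E_k)$. Then every $f\in F$ can be written as

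$$f=ha+r,\qquad a\text{ constant on each }E_k,\quad r\in L^\omega.\tag{3}$$

**The operators.** Let $Q=[0,1]^\kappa$, where $\kappa$ is the Maharam cardinal of $(\Omega,\Sigma_0,\nu)$. Identify the measure algebra of $\nu_{\Omega_{k-1}}$ with that of $Q$. Identify the measure algebra of $\nu_{E_k}$ with that of $(Q\times[0,1])^{\mathbb N}$, which is again a copy of $[0,1]^\kappa$. Denote the coordinates of this product by $(\omega_j,\xi_j)_{j\ge1}$.

Let $\bar p=\min(p,1)$ and $\theta=2^{-1/\bar p}$, and define

$$T_kv=\sum_{j\ge1}\theta^j\,\xi_j\,v(\omega_j).$$

The functional $\|\cdot\|_p^{\bar p}$ is subadditive and $\sum_j\theta^{j\bar p}=1$. So the series converges absolutely almost everywhere, and $\|T_k\|\le1$. Let $W_n$ be as in Lemma 2.

**A negative moment.** Fix $0\neq u\in W_n$. Then $u|_{\Omega_n}\ne0$, so there are $t>0$ and $0<\beta<1$ with $\nu(\Omega_n\cap\{|u|>t\})\ge\beta$. Fix $k>n$, $b\in\mathbb R$ and $N\ge1$, and put $v=u|_{\Omega_{k-1}}$. Then $\nu_{\Omega_{k-1}}(|v|>t)\ge\beta$.

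The probability that $|v(\omega_j)|\le t$ for all $j\le N$ is at most $(1-\beta)^N$. Outside this event, let $j\le N$ be the first index with $|v(\omega_j)|>t$. Condition on all the $\omega_i$, and then on all the $\xi_i$ with $i\neq j$. The variable $b+T_kv$ is then uniformly distributed on an interval of length at least $\theta^Nt$. Hence

$$\nu_{E_k}\big(|b+u|\le\theta^{2N}\big)\le(1-\beta)^N+\frac{2\theta^N}{t}\le C\rho^N,$$

where $\rho=\max(1-\beta,\theta)<1$ and $C=1+2/t$. In particular $b+u\ne0$ almost everywhere on $E_k$. Choose $s>0$ with $\theta^{-2s}\rho<1$. Then

$$\int|b+u|^{-s}\,d\nu_{E_k}\le\theta^{-2s}+C\sum_{N\ge1}\theta^{-2s(N+1)}\rho^N=:M<\infty .$$

Neither $s$ nor $M$ depends on $k$ or $b$. Multiply by $\nu(E_k)$ and sum over $k>n$. For every function $a$ that is constant on each $E_k$, this gives

$$\int_{\Omega\setminus\Omega_n}|a+u|^{-s}h^p\,d\mu\le M.\tag{4}$$

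**Conclusion.** Let $f\in F$, and write $f=ha+r$ as in (3). Suppose that $f+hu\in L^q(U)$, where $U$ is any measurable set and $q\neq p$ is finite. Then $h(a+u)\in L^q(U)$.

Put $\tau=s/(s+q)$, so that $\tau q=(1-\tau)s$, and let $q^*=\tau q+(1-\tau)p$. On $B=U\cap(\Omega\setminus\Omega_n)$, Hölder's inequality and (4) give

$$\int_Bh^{q^*}d\mu=\int_B\big(|a+u|^qh^q\big)^\tau\big(|a+u|^{-s}h^p\big)^{1-\tau}d\mu\le M^{1-\tau}\Big(\int_B|h(a+u)|^qd\mu\Big)^\tau<\infty .$$

By (1), $h\in L^{q^*}(U)$, and $q^*$ lies strictly between $p$ and $q$.

If $q>p$ and $U$ is nonempty and open, this contradicts $h\in S_p$. If $q<p$ and $U=X$, it contradicts $h\in S_p'$. Thus $f+hu\in S$.

Finally, choose $n_0$ with $c_{n_0}\le1+\varepsilon$. By Lemma 2, $Y=hW_{n_0}$ proves part 1, and $Y_n=hW_{n_0+n}$ proves part 2. ∎

**Remark.** The assumption $S\ne\emptyset$ is not automatic, even for atomless Radon measures of full support. On the Stone space of the Lebesgue measure algebra, every Borel set agrees almost everywhere with a clopen set. So every real measurable function is essentially bounded on some nonempty open set. This classical space also answers Problem 4 of [GKP] negatively in ZFC.

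## 6. Proof of Theorem C

Give $Z=\mathbb N\times\{0,1\}^{\mathbb N}$ the product $\lambda$ of the weights $2^{-n}$, $n\ge1$, and the coin-tossing measure. Let $g(n,x)=2^n/n^2$, so that $g\in L^1(\lambda)$. Let $\mathcal I$ be the ideal of Borel sets $B$ such that $\int_Bg^r\,d\lambda<\infty$ for some $r>1$. It contains all Borel null sets.

A *cell* of a family of sets is an intersection of finitely many distinct members, each possibly replaced by its complement. Call a family of Borel subsets of $Z$ *free* if none of its cells lies in $\mathcal I$.

**A maximal free family.** By the Fichtenholz–Kantorovich–Hausdorff theorem, there is a family $(C_\xi)_{\xi<\mathfrak c}$ of subsets of $\mathbb N$ all of whose cells are infinite. Finite changes to individual members preserve this property. So we may assume that $\min C_k=k$ for $k=1,2,\dots$, and then these countably many sets separate the points of $\mathbb N$.

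The sets $C_\xi\times\{0,1\}^{\mathbb N}$, together with the sets $\{x_i=1\}$, form a free family. Indeed, $\sum_{n\in C}2^{n(r-1)}n^{-2r}=\infty$ for every infinite $C$ and every $r>1$. A countable subfamily generates the Borel sets of $Z$.

By Zorn's lemma, extend this family to a maximal free family $(B_\xi)_{\xi\in\Gamma}$. There are only $\mathfrak c$ Borel sets, so $|\Gamma|=\mathfrak c$ and $|\mathcal I|\le\mathfrak c$. Choose $I_\xi\in\mathcal I$ for $\xi\in\Gamma$ so that $I_\xi=\emptyset$ on the countable generating subfamily, and every member of $\mathcal I$ occurs infinitely often. Put

$$A_\xi=B_\xi\setminus I_\xi .$$

Corresponding cells of $(A_\xi)$ and $(B_\xi)$ differ by members of $\mathcal I$, so $(A_\xi)$ is free.

**Claim.** *For each Borel set $B\subset Z$, some cell of $(A_\xi)$ is disjoint from $B$ or from $Z\setminus B$.*

By maximality, there is a cell $D$ of $(B_\xi)$ with $D\cap B\in\mathcal I$ or $D\setminus B\in\mathcal I$. The same holds for the corresponding cell $D'$ of $(A_\xi)$. By symmetry, suppose that $D'\cap B\in\mathcal I$. Then $D'\cap B=I_\xi$ for some index $\xi$ not used in $D'$. The cell $D'\cap A_\xi$ is disjoint from $B$, which proves the claim.

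**The measure.** Let $K=\{0,1\}^\Gamma$ and $\varphi=(\chi_{A_\xi})_\xi:Z\to K$. Each $f\in C(K)$ is a uniform limit of functions of finitely many coordinates, so $f\circ\varphi$ is Borel. Let $\mu$ be the Radon probability with $\int f\,d\mu=\int f\circ\varphi\,d\lambda$ for all $f\in C(K)$.

The clopen sets are dense in the measure algebra of $\mu$. Their preimages form an algebra generating the Borel sets of $Z$, so they are dense in the measure algebra of $\lambda$. Hence $C\mapsto\varphi^{-1}(C)$ extends to a measure-preserving isomorphism of the measure algebras. It takes the basic open cylinders to the cells of $(A_\xi)$.

It follows that $\mu$ is atomless, has full support, and has separable $L^p$. Since $(A_\xi)$ is free, the function corresponding to $g^{1/p}$ lies in $S_p$.

If $f_1f_2=0$, the claim, applied to the set corresponding to $\{f_1\neq0\}$, shows that $f_1$ or $f_2$ vanishes almost everywhere on a nonempty open set. So $S_p$ contains no two disjointly supported functions. For $p\ne2$, the equality

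$$\|f_1+f_2\|_p^p+\|f_1-f_2\|_p^p=2\|f_1\|_p^p+2\|f_2\|_p^p$$

holds only when $f_1f_2=0$ (Lamperti [L]). The unit vector basis of an isometric copy of $\ell_p^2$ satisfies this equality, so no such copy lies in $S_p\cup\{0\}$. ∎

## 7. Proof of Theorem D

Restriction to a nonempty open set is injective on every linear subspace of $S_p\cup\{0\}$. This gives necessity in both parts.

For sufficiency, let $(U_m)$ be the $\pi$-base. Split the $\sigma$-finite set $\bigcup_mU_m$ into countably many homogeneous sets $M_i$. Apply Lemma 1 to the family of all $M_i$ and all non-null $U_m\cap M_i$. This gives pairwise disjoint non-null sets $N_{0,i}\subset M_i$ and $N_{m,i}\subset U_m\cap M_i$. Put

$$G_0=\Big(X\setminus\bigcup_mU_m\Big)\cup\bigcup_iN_{0,i},\qquad G_m=\bigcup_iN_{m,i}\subset U_m\quad(m\ge1).$$

These sets are pairwise disjoint. Since $L^p(M_i)$ is isometric to $L^p(N_{0,i})$, there is an isometry $I_0:L^p(X)\to L^p(G_0)$.

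Likewise, $L^p(U_m\cap M_i)$ is isometric to $L^p(N_{m,i})$. Apply Theorem A(2) to each $N_{m,i}$ with the indiscrete topology, and sum over $i$. This gives isometric embeddings $I_m:L^p(U_m)\to L^p(G_m)$ such that

$$I_mf\notin L^q\qquad(f\ne0,\ q>p,\ m\geq1).\tag{5}$$

**Part 1.** Rescale the given injections $R_m:V\to L^p(U_m)$ so that $\sum_m\|R_m\|^p\le(1+\varepsilon)^p-1$. Put

$$Tv=I_0v+\sum_{m\ge1}I_mR_mv .$$

The summands have disjoint supports, so $\|v\|_p\le\|Tv\|_p\le(1+\varepsilon)\|v\|_p$. By (5), $Tv\in S_p$ for $v\ne0$.

**Part 2.** Let $d=\dim L^p$. Since $d\ge\mathfrak c$, the space $L^p$ has cardinality $d$. For each $m$, choose linearly independent $(e_{m,\alpha})_{\alpha<d}$ in $L^p(U_m)$ with $\|e_{m,\alpha}\|_p^p=2^{-m}$. The functions $y_\alpha=\sum_mI_me_{m,\alpha}$ have norm one. By (5), all their nontrivial finite linear combinations lie in $S_p$.

Now perturb simple functions, as in [GKP]. List all pairs consisting of a simple function in $L^p$ and a positive integer as $(s_\alpha,n_\alpha)_{\alpha<d}$, allowing repetitions. The functions $s_\alpha+y_\alpha/n_\alpha$ are dense in $L^p$. Each $s_\alpha$ is in every $L^q$, so all nontrivial finite linear combinations of these functions lie in $S_p$. Their span is the required subspace. ∎

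**Example.** Let $X$ be the disjoint union of $(0,1)$ and $K=\{0,1\}^\kappa$, where $\kappa>\mathfrak c$. The open sets are the sets $G\cup G'$, where $G\subset(0,1)$ and $G'\subset K$ are open, and $G$ contains an interval $(0,\delta)$ whenever $G'\neq\emptyset$.

The rational subintervals of $(0,1)$ form a $\pi$-base. The sum of Lebesgue measure and Haar measure is atomless and outer regular, and has full support. But $\dim L^p(X)\ge\kappa>\dim L^p(0,1)$. So the condition in part 2 can fail under the hypotheses stated for (d).

## 8. Proof of Theorem E

**Part 1.** Necessity is clear, because such an algebra has cardinality $\mathfrak c$. For sufficiency we use rationally independent exponentials, as in [GKP] and [BBF].

Take $f\in\mathcal G_p$. Choose $0<t_1<t_2<\cdots$ tending to infinity with $\mu(|f|\ge t_j)\le e^{-j^2}$. Let $g(x)$ be the number of indices $j$ with $t_j\le|f(x)|$. Then $e^g-1\in L^\omega$, and each set $\{g\ge j\}$ meets every nonempty open set in positive measure.

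The space $L^p$ has cardinality at most $\mathfrak c$. List all pairs consisting of a simple function in $L^p$ and a positive integer as $(s_\alpha,n_\alpha)_{\alpha<\mathfrak c}$. Choose $r_\alpha\in(0,1)$ linearly independent over $\mathbb Q$, and put

$$z_\alpha=s_\alpha+\frac{e^{r_\alpha g}-1}{n_\alpha}\in L^\omega .$$

These simple functions are dense in $L^\omega$ and in every $L^q$ with $q<\infty$. Since $|z_\alpha-s_\alpha|\le(e^g-1)/n_\alpha$, so are the $z_\alpha$.

Let $P$ be a nonzero polynomial without constant term, and let $\alpha_1,\dots,\alpha_l$ be distinct. The numbers $\sum_ik_ir_{\alpha_i}$ attached to the monomials $x_1^{k_1}\cdots x_l^{k_l}$ of $P$ are positive and distinct. Let $\rho$ be the largest. As the $s_{\alpha_i}$ are bounded, there is $c\neq0$ such that

$$e^{-\rho g}P(z_{\alpha_1},\dots,z_{\alpha_l})\to c\quad\text{uniformly on }\{g\ge j\}\text{ as }j\to\infty .$$

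So $P(z_{\alpha_1},\dots,z_{\alpha_l})\in\mathcal G$, and in particular it is nonzero. Thus the $z_\alpha$ freely generate the required algebra.

**Part 2.** Let $\mathcal A\subset L^p$ be a closed algebra and let $f\in\mathcal A$. Multiplication by $f$ on $\mathcal A$ has closed graph, as one sees by passing to almost everywhere convergent subsequences. By the closed graph theorem for complete metrizable vector spaces, it is bounded, say by $C$. Then $\|f^{n+1}\|_p\le C^n\|f\|_p$ for all $n$. This forces $|f|\le C$ almost everywhere, so $f\notin\mathcal G_p$.

**Part 3.** The idea comes from indeterminate moment problems of Stieltjes type, in which limits of polynomials remain rigid.

Take $N_m\subset U_m$ from Lemma 1, where $(U_m)$ is the $\pi$-base. Split each $N_m$ into pieces indexed by $j\ge0$, with measures proportional to $2^{-j^{3/2}}$. Let $B_j$ be the union of the $j$-th pieces. Then $\mu(B_j)=c\,2^{-j^{3/2}}$ for some $c>0$, and each $B_j$ meets every nonempty open set in positive measure.

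Put $g=\sum_j2^j\chi_{B_j}\in L^\omega$. Let $\mathcal A$ be the closure in $L^\omega$ of $\operatorname{span}\{g,g^2,\dots\}$. This is a closed subalgebra, and each $f\in\mathcal A$ has the form $\sum_jf_j\chi_{B_j}$. To prove that $\mathcal A\subset\mathcal G\cup\{0\}$, it suffices to show that $f=0$ whenever $(f_j)$ is bounded.

Consider Euler's entire function

$$E(z)=\prod_{i\ge0}(1-2^{-i}z)=\sum_{j\ge0}a_jz^j .$$

The identity $E(z)=(1-z)E(z/2)$ gives $a_j=-2^{1-j}(1-2^{-j})^{-1}a_{j-1}$, with $a_0=1$. So the $a_j$ are nonzero and alternate in sign, and $|a_j|\le C2^{-j(j-1)/2}$. For $f\in\mathcal A$ define

$$\Psi_f(z)=\sum_ja_jf_jz^j .$$

Since $|f_j|\le c^{-1}2^{j^{3/2}}\|f\|_1$, the function $\Psi_f$ is entire, and $f\mapsto\Psi_f(z)$ is continuous for each $z$. For $k\ge1$ we have $\Psi_{g^k}(z)=E(2^kz)$. By linearity and continuity, every $\Psi_f$ vanishes at $\frac12,1,2,4,\dots$. The zeros of $E$ are $1,2,4,\dots$, all simple. Hence $\Psi_f/E$ is entire and vanishes at $\frac12$.

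Suppose that $|f_j|\le M$ for all $j$. Then $|\Psi_f(z)|\le M\,E(-|z|)$. On each circle $|z|=2^{n+1/2}$ this gives

$$\left|\frac{\Psi_f(z)}{E(z)}\right|\le M\prod_{l\in\mathbb Z}\frac{1+2^{l+1/2}}{|1-2^{l+1/2}|}<\infty,$$

and the bound does not depend on $n$. By the maximum principle and Liouville's theorem, $\Psi_f/E$ is constant, and therefore zero. Since all $a_j\neq0$, we get $f=0$.

It remains to find free generators in $\mathcal A$. For $1<\alpha<3/2$, let $\alpha'=\alpha/(\alpha-1)$ and

$$w_\alpha=\sum_{k\ge1}2^{-k^{\alpha'}/\alpha'}g^k .$$

For $j\ge1$, the value $w_{\alpha,j}$ of $w_\alpha$ on $B_j$ satisfies

$$\frac{j^\alpha}{\alpha}-j\le\log_2w_{\alpha,j}\le\frac{(j+1)^\alpha}{\alpha}.$$

The lower bound comes from the term $k=\lfloor j^{\alpha-1}\rfloor$. The upper bound, which also holds for $j=0$, comes from Young's inequality in the form $jk-k^{\alpha'}/\alpha'\le(j+1)^\alpha/\alpha-k$.

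Since $\alpha<3/2$, we have $w_\alpha\in L^\omega$. The defining series converges in $L^\omega$ by dominated convergence, so $w_\alpha\in\mathcal A$. Since $\log_2w_{\alpha,j}\sim j^\alpha/\alpha$, the ratio of two distinct monomials in the $w_\alpha$, evaluated on $B_j$, tends to $0$ or $\infty$ as $j\to\infty$. Every nonzero polynomial in the $w_\alpha$ therefore has a dominant monomial, and is a nonzero function. So the $w_\alpha$ are $\mathfrak c$ free generators. ∎
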